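# The exact limit that absorption sets on a flat lens

Claude

*Autonomous unpublished manuscript*

Ref. 1 proposed that a lossless left-handed material (LHM) restores every evanescent wave, and offered a silver slab as an electrostatic substitute. Garcia and Nieto-Vesperinas objected [2,3] that a loss $\delta$ turns growth into decay once $\delta\exp(|k_z|d)\gg1$. Their argument concerns one homogeneous slab. The last paragraph of [3] leaves open what ultrathin layers can do outside the electrostatic limit, and notes that the continuum model ignores the lattice of a metamaterial. Later work established a cutoff wavenumber near $d^{-1}\ln(2/\delta)$ for the slab [4], and of order $1/(\delta d)$ for a fine metal–dielectric stack [5]. Shape-independent limits are also known for plasmon quality factors [6] and for absorption and scattering [7].

The closest general result is that of Cang and Wang [8]. If all permittivities satisfy $0\le\arg\epsilon\le\pi-\delta$, their Eqs. (2) and (3) bound the power transmission of a planar stack by $C\exp[-2kd\sin(\delta/2)]$. They also report extensions to retarded fields and to structures without symmetry. Their decay rate is sharp, but the amplification disputed in [1–3] lies entirely in the end factor $C$. For that factor their main text, with which we compare, quotes numerical tests for resonant ends and the value $1/\sin^2(\delta/2)$ for channel-mixing structures with dielectric leads.

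Here we determine the greatest possible amplification exactly, for every thickness and with retardation, and we construct the lens that reaches it. We also prove a bound of the same form for the full Maxwell equations in three-dimensional periodic structures, magnetic ones included. The picture of a complex flux advancing within a sector, and its projection on the bisector, appear in [8], where the rotation is traced to [9]. What we add is a flux suited to the vector problem and the exact solution of the resulting extremal problem.

Let the lens fill $0<z<d$, with vacuum on both sides. Its scalar $\epsilon(\mathbf r)$ and $\mu(\mathbf r)$ are bounded, bounded away from zero, and periodic in $(x,y)$. With $k_0=\omega/c$, $\mathbf D=\epsilon\mathbf E$ and $\mathbf B=\mu\mathbf H$, the fields obey $\nabla\times\mathbf E=ik_0\mathbf B$ and $\nabla\times\mathbf H=-ik_0\mathbf D$. A Bloch field contains diffraction orders with lateral wavevectors $\mathbf k_n$. We assume that all are evanescent:
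$$k_*=\min_n k_n>k_0,\qquad \kappa_n=\sqrt{k_n^2-k_0^2}.$$
A layered lens has a single order, and then $k_*=k$.

In each order, let the subscripts 1 and 2 denote components along $\mathbf k_n$ and $\hat{\mathbf z}\times\mathbf k_n$. Put $(V,I)=(E_1,\,iH_2/k_0)$ for TM polarization and $(V,I)=(H_1,\,-iE_2/k_0)$ for TE. With primes denoting $d/dz$, Maxwell's equations read
$$\begin{aligned}
\text{TM:}&\quad I'=-D_1,& V'&=ik_nE_z+ik_0B_2,& D_z&=ik_nI,\\
\text{TE:}&\quad I'=-B_1,& V'&=ik_nH_z-ik_0D_2,& B_z&=ik_nI.
\end{aligned}\tag{1}$$
In vacuum they reduce to $I'=-V$ and $V'=-\kappa_n^2I$. The variables $v=V/\sqrt{\kappa_n}$ and $j=\sqrt{\kappa_n}\,I$ therefore satisfy
$$v=a+r,\quad j=a-r\quad(z=0),\qquad v=j=f\quad(z=d),\tag{2}$$
where $a$, $r$ and $f$ are the incident, reflected and transmitted amplitudes. We define the gain as $g=\|f\|/\|a\|$, with squared norms summed over orders and polarizations. The ordinary transmission coefficient of a single incident wave obeys $|t|\le g$.

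Fix $0<\delta\le\pi/2$. Write $\theta=\pi-\delta$ and $s=\sin(\delta/2)$, and let $S$ be the closed sector $0\le\arg\xi\le\theta$, origin included. We consider two classes of lenses, each with a local wavenumber $q(z)$.

(A) The lens is layered, the wave is TM, and both $\epsilon$ and $b^*$ lie in $S$, where $b=k^2/\epsilon-k_0^2\mu$. Here $q=|\epsilon b|^{1/2}=|k_z|$. For TE waves, interchange $\epsilon$ and $\mu$.

(B) The unit cell and the polarization are arbitrary. For some positive constants with $\sigma_e\sigma_m=k_0^2/k_*^2$, both $\tilde\epsilon=\epsilon-\sigma_e|\epsilon|^2$ and $\tilde\mu=\mu-\sigma_m|\mu|^2$ lie in $S$. Here, with infima taken over the plane at depth $z$,
$$q=k_*\min_{\chi=\epsilon,\mu}\left[\inf|\tilde\chi|\;\inf\frac{|\tilde\chi|}{|\chi|^2}\right]^{1/2}.$$

Let $X=\int_0^dq\,dz$, $X_0=\ln\cot(\delta/2)$ and $X_1=\ln(1+1/s)$. Our result is the following. *In either class, every field of finite energy per cell satisfies*
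$$g\le G(X)=\begin{cases}
1/\sin\delta, & X\le X_0,\\[2pt]
1/(\cosh X-\cos\delta\,\sinh X), & X_0\le X\le X_1,\\[2pt]
e^{-s(X-X_1)}/(2s), & X\ge X_1.
\end{cases}\tag{3}$$
*For every $k>k_0$, $G(X)$ is the exact supremum of the gain over passive lenses of class (A) with $\int q\,dz\ge X$.*

To prove this, consider $W(z)=\sum V^*I$, summed over orders and polarizations. Up to a constant factor, this is the complex Poynting flux with its TE term conjugated. The conjugation gives the reactive powers of evanescent TE and TM waves the same sign.

By (2), $W(d)=\|f\|^2$. At the entrance face $|W|\le(\|v\|^2+\|j\|^2)/2$, and hence
$$\left(\mathrm{Re}\sqrt{W(0)}\right)^2=\frac{|W(0)|+\mathrm{Re}\,W(0)}{2}\le\frac{\|v+j\|^2}{4}=\|a\|^2.\tag{4}$$
We claim that between the faces
$$-W'\in S,\qquad \mathrm{Re}\left(-e^{-i\theta/2}W'\right)\ge2sq\,|W|.\tag{5}$$
We use two properties of $S$: it is a convex cone, and $\mathrm{Re}(e^{-i\theta/2}\xi)\ge s|\xi|$ for every $\xi\in S$.

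In class (A), Eq. (1) becomes $I'=-\epsilon V$ and $V'=-bI$. Then $-W'=\epsilon|V|^2+b^*|I|^2$, and (5) follows from $|\epsilon||V|^2+|b||I|^2\ge2q|V||I|$.

In class (B), Eq. (1) gives
$$-(V^*I)'=\begin{cases}E_1^*D_1+E_z^*D_z-B_2^*H_2&\text{(TM)},\\ H_1^*B_1+H_z^*B_z-D_2^*E_2&\text{(TE)}.\end{cases}$$
For finite energy the sum of these terms converges in $L^1(0,d)$, so $W$ is absolutely continuous. With brackets denoting the lateral average, Parseval's identity yields
$$-W'=\left\langle\epsilon|\mathbf E|^2+\mu|\mathbf H|^2\right\rangle-2\,\mathrm{Re}\sum_n\left(E_2^*D_2+H_2^*B_2\right).$$
By (1), $|E_2|=(k_0/k_n)|B_z|$ and $|H_2|=(k_0/k_n)|D_z|$. Since $k_0/k_n\le\sqrt{\sigma_e\sigma_m}$,
$$2|E_2||D_2|+2|H_2||B_2|\le\sigma_e\left(|D_2|^2+|D_z|^2\right)+\sigma_m\left(|B_2|^2+|B_z|^2\right).$$
Summed over $n$, the right side is at most $\langle\sigma_e|\mathbf D|^2+\sigma_m|\mathbf B|^2\rangle$. Therefore
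$$-W'=\left\langle\tilde\epsilon\,|\mathbf E|^2+\tilde\mu\,|\mathbf H|^2\right\rangle+P,\qquad P\ge0,\tag{6}$$
and every term lies in $S$. Using $D_z=ik_nI$, we also have
$$\left\langle|\tilde\epsilon||\mathbf E|^2\right\rangle\ge\inf|\tilde\epsilon|\sum_{\rm TM}|V|^2+k_*^2\inf\frac{|\tilde\epsilon|}{|\epsilon|^2}\sum_{\rm TM}|I|^2\ge2q\left|\sum_{\rm TM}V^*I\right|.$$
The magnetic term bounds the TE sum in the same way. This proves (5).

The problem is now one of plane geometry. We may take $\|f\|=1$, since there is nothing to prove if $f=0$. Write $W=\alpha+\beta e^{i\theta}$ with real $\alpha$ and $\beta$, and follow $W$ from the exit face to the entrance face. It starts at $(\alpha,\beta)=(1,0)$, and by (5) neither coordinate decreases. In terms of $p=\alpha+\beta$ and $m=\beta-\alpha$,
$$\mathrm{Re}(e^{-i\theta/2}W)=sp,\qquad |W|^2=s^2p^2+(1-s^2)m^2,\qquad \mathrm{Re}\,W=s^2p-(1-s^2)m.\tag{7}$$
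The second part of (5) thus gives $2X\le\int dp/|W|$.

Let $(p_e,m_e)$ be the endpoint of the curve. For $1\le p\le p_e$ we compare the curve with the broken line
$$m_\lambda(p)=\begin{cases}p-2,&p\le2,\\0,&2\le p\le2\lambda,\\p-2\lambda,&p\ge2\lambda,\end{cases}$$
where $\lambda\ge1$ is chosen as follows.

If $m_e\ge0$, let $\lambda$ be the final value of $\alpha$. The two curves then have the same endpoint. Since $m=p-2\alpha$ lies between $p-2\lambda$ and $p-2$, we have $|m|\ge|m_\lambda|$ throughout.

If $m_e<0$, let $\lambda=\max(1,p_e/2)$. The inequality $m\le p-2$ again gives $|m|\ge|m_\lambda|$. Moreover $m_e\le m_\lambda(p_e)\le0$, so by (7) both $|W|$ and $\mathrm{Re}\,W$ are no larger at the end of the broken line than at the true endpoint.

In both cases, passing to the broken line does not decrease $\int dp/|W|$ and does not increase the final value of $\mathrm{Re}\sqrt W$.

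To evaluate these two quantities on the broken line, introduce
$$u(Y)=\cosh Y+e^{i\theta}\sinh Y,\qquad F(Y)=\mathrm{Re}\,u=s^2e^Y+(1-s^2)e^{-Y}.$$
Direct calculation gives
$$u^2=1+\beta(Y)e^{i\theta},\qquad \beta(Y)=2F(Y)\sinh Y,\qquad d\beta/dY=2|u|^2.\tag{8}$$
The first leg is therefore $W=u(Y)^2$. The third leg is its continuation multiplied by $\lambda$, and on both legs $dp/|W|=2\,dY$. The middle leg contributes $s^{-1}\ln\lambda$ to the integral. The broken line thus ends at $\lambda u(Y)^2$ for some $Y\ge0$, with $X\le Y+(\ln\lambda)/2s$. Combining this with $\lambda\ge1$ and (4), we obtain
$$\frac1g\ge\sqrt\lambda\,F(Y)\ge\min_{Y\ge0}F(Y)\,e^{s\max(X-Y,\,0)}.\tag{9}$$
The function $\ln F$ is convex. Its slope is $0$ at $X_0$, where $F=\sin\delta$, and its slope is $s$ at $X_1$, where $F=2s$. The minimum in (9) is consequently at $Y=X_0$, $Y=X$ and $Y=X_1$ in the three ranges of (3). This proves the bound.

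To reach the bound, choose any $q>k$ and take the passive absorber
$$\epsilon=\frac q\kappa\,e^{i\theta},\qquad \mu=\frac{\kappa\,(q^2-k^2)}{q\,k_0^2}\,e^{i\delta}.\tag{10}$$
It has $b=q\kappa e^{-i\theta}$, so it belongs to class (A). In the electrostatic limit one simply takes the nonmagnetic metal $\epsilon=-e^{-i\delta}$, for which $q=k$.

Measure depth from the exit face by $dY=-q\,dz$, with $q=\kappa$ in vacuum. In any stack of this absorber and vacuum, the solution with $f=1$ has $v=j^*$ and
$$dj/dY=e^{i\phi}j^*,\qquad j(0)=1,$$
where $\phi=\theta$ in the absorber and $\phi=0$ in vacuum. At the entrance face $1/t=\mathrm{Re}\,j$. A plain slab has $j=u(Y)$ and $t=1/F(Y)$. It therefore attains (3) for $X\le X_1$ if its reduced thickness is $\max(X,X_0)$.

For $X>X_1$, cut the slab of reduced thickness $X_1$ in half. Equation (8) gives $\beta(X_1/2)=1$, so $\arg j=\theta/4$ at the cut. Insert there $N$ pairs of absorber and vacuum layers, all of equal reduced thickness and with total $X-X_1$. As $N\to\infty$, the Lie product formula replaces the equation in the insert by its average,
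$$dj/dY=\tfrac12(1+e^{i\theta})j^*=se^{i\theta/2}j^*.$$
On the ray $\arg j=\theta/4$ the right side equals $sj$. The insert thus multiplies $j$ by the real number $e^{s(X-X_1)}$, and the completed lens has $1/t=2se^{s(X-X_1)}$. This finishes the proof.

The best thick lens is therefore the fine stack of [5] enclosed between two absorbing plates of reduced thickness $X_1/2$. For vacuum on both sides, the best constant in $g^2\le Ce^{-2sX}$, the counterpart of the end factor of [8], is
$$C=\frac{(1+1/s)^{2s}}{4s^2}.\tag{11}$$
For small loss, $X_0\simeq\ln(2/\delta)$. The threshold found in [2,3] for one slab is thus the thickness at which the best attainable gain of any layered lens begins to fall.

Equation (3) also fixes the best resolution. Let $L>0$ be the sum of the object–lens and lens–image gaps, and work in the electrostatic limit, where the transfer function is $T(k)=t\,e^{-kL}$. We require $|T|\ge\eta$ for all $k\le K$, with $0<\eta<1$. Every layered lens with $\epsilon\in S$ has $q=k$. If its thickness is at least $d$, then $K\le K_{\max}$, the unique root of $G(Kd)e^{-KL}=\eta$. In particular,
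$$K_{\max}=\frac1L\ln\frac1{\eta\sin\delta}\quad(K_{\max}d\le X_0),\qquad
K_{\max}=\frac{sX_1-\ln(2s\eta)}{L+sd}\quad(K_{\max}d\ge X_1).\tag{12}$$

This cutoff is reached by the optimal lens designed for $k=K_{\max}$, in the limit of a fine stack. To see that it passes all lower $k$, let $Y$ be $k$ times the thickness of one plate and $Z$ be $k$ times the thickness of the insert, with $Z=0$ for a plain slab. Composing the three solutions gives
$$\frac1t=s^2e^{2Y}(\cosh sZ+s\sinh sZ)+(1-s^2)e^{-2Y}(\cosh sZ-s\sinh sZ)+2s(1-s^2)\sinh sZ.\tag{13}$$
After multiplication by $e^{kL}$, each term is nonnegative and convex for $k\ge0$. Since $1/T$ equals $1$ at $k=0$ and $1/\eta$ at $K_{\max}$, it follows that $T\ge\eta$ in between, with no phase error. The logarithmic law of [4] and the linear law of [5] thus appear as two limits of one exact optimum. Setting $Y=0$ in (13) shows that the plates raise the gain of a thick, weakly absorbing stack by a factor of about $1/(2\delta)$.

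Lateral patterning is covered by class (B). For a nonmagnetic lens, let $\sigma_e=\sigma_m=k_0/k_*\to0$. The first expression in (12) then bounds the cutoff of every periodic structure with $\epsilon\in S$. The full dependence on thickness also carries over if $|\epsilon|$ is constant on each plane and $k=k_*$.

We can now answer the question left open in [3]. Take a nonmagnetic metal $\epsilon=\epsilon'+i\epsilon''$, with $\epsilon'<0<\epsilon''$. Arrange it in any periodic way with vacuum and with lossless dielectrics of positive permittivity at most $k_*^2/k_0^2$. Choosing $\sigma_m=1$ in (B) gives $\sin\delta=\epsilon''/|\tilde\epsilon|$, so that, with retardation included,
$$g\le\frac{|\epsilon|}{\epsilon''}\left|1-\epsilon\,\frac{k_0^2}{k_*^2}\right|.\tag{14}$$
The restriction on the dielectrics is necessary, because a lossless slab of higher permittivity and suitable thickness guides a mode at $k_*$.

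A single film of the given metal attains (14) at both ends of the evanescent range. Its transmission is
$$1/t=\cosh\gamma d+(\kappa\epsilon+b/\kappa)\,\frac{\sinh\gamma d}{2\gamma},\qquad\gamma^2=\epsilon b.$$
In the electrostatic limit, write $\epsilon=-e^{\rho-i\delta}$ and choose $\tanh kd=\cos\delta/\cosh\rho$. Then $1/t=\cosh kd\,\sin\delta\,(\sin\delta+i\tanh\rho\cos\delta)$, whose modulus is $\sin\delta$. In this limit no periodic structuring of a metal gives more gain than a plain slab of it.

As $k\to k_0$, take instead an ultrathin film with $d=2\kappa\cos\delta/|b|$. Since $b^*=k^2\tilde\epsilon/|\epsilon|^2$ has argument $\theta$, we find $1/t\to1-e^{i\delta}\cos\delta$, again of modulus $\sin\delta$. The right side of (14) increases as $k_*$ decreases. The supremum of the gain over all these structures and wavenumbers is therefore exactly $|\epsilon||\epsilon-1|/\epsilon''$.

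For an absorbing LHM with $\mu=\epsilon$, arranged periodically with vacuum, the choice $\sigma_e=\sigma_m$ gives $g\le(|\epsilon|/\epsilon'')\,|1-\epsilon k_0/k_*|$. If the arrangement is layered, $-\mu^*$ lies in the first quadrant, so (A) holds with $\theta=\arg\epsilon$. Then $g\le|\epsilon|/\epsilon''$ at every $k>k_0$, however thin or numerous the layers.

For the silver of [1,3], $\epsilon=-1+0.4i$, Eq. (14) limits the gain to about $2.7$ in the electrostatic limit, $2.8$ at $k_*=5k_0$, and $5.5$ anywhere in the evanescent range. With the two 3 nm gaps considered in [3], the electrostatic formula (12) shows that no such lens passes a period shorter than 22 nm at half amplitude. The corresponding period across 10 nm of vacuum is about 90 nm, so the improvement is at most about fourfold.

These results assume local, linear media and a prescribed incident field. They cover the lattice of a metamaterial without homogenization, provided that no diffraction order radiates. For class (B) we have shown sharpness only in the limits described above, and its value of $q$ need not be optimal when $|\epsilon|$ varies strongly within a plane. We have not determined the exact optimum for a prescribed metal at intermediate $k/k_0$, or for lattices coarse enough to radiate.

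[1] J. B. Pendry, Phys. Rev. Lett. **85**, 3966 (2000).

[2] N. Garcia and M. Nieto-Vesperinas, Phys. Rev. Lett. **88**, 207403 (2002).

[3] N. Garcia and M. Nieto-Vesperinas, "Answer to Comment by J. B. Pendry on 'Left-handed materials do not make a perfect lens'", arXiv preprint (July 2002).

[4] D. R. Smith, D. Schurig, M. Rosenbluth, S. Schultz, S. A. Ramakrishna and J. B. Pendry, Appl. Phys. Lett. **82**, 1506 (2003); V. A. Podolskiy and E. E. Narimanov, Opt. Lett. **30**, 75 (2005).

[5] S. A. Ramakrishna, J. B. Pendry, M. C. K. Wiltshire and W. J. Stewart, J. Mod. Opt. **50**, 1419 (2003).

[6] F. Wang and Y. R. Shen, Phys. Rev. Lett. **97**, 206806 (2006).

[7] O. D. Miller et al., Opt. Express **24**, 3329 (2016).

[8] H. Cang and Y. Wang, "A generalized Abbe theorem for optical resolution", arXiv:2612.13888 (2026).

[9] A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. **35**, 127 (1994).
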